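# Bethe ansatz for spinor transfer matrices with non-diagonal twists

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study trigonometric closed spin chains whose twist comes from a special automorphism of the affine Dynkin diagram, such as the antiperiodic $U_{q^2}(\mathfrak{so}_{2n+1})$ and $U_q(\mathfrak{so}_{2n})$ chains. In types $B$, $C$, $D$, $E_6$ and $E_7$ we prove that every eigenvalue of every transfer matrix is given by a homogeneous TQ-formula, with Baxter polynomials in a root of the spectral parameter. For vector or spinor sites and generic parameters the spectrum is simple, and all eigenvectors are obtained in a factorised form.**

## 1 Introduction

Regelskis [Re22], building on a method of Reshetikhin [Rs91], found eigenvectors and eigenvalues of the $q$-deformed spinor transfer matrices of orthogonal spin chains with a diagonal twist. The spinor $R$-matrices admit other twists as well. Each non-trivial central element of the spin group determines an automorphism of the affine Dynkin diagram, and with it a further commuting family of transfer matrices. In the simplest, antiperiodic, case the transfer matrix is built from the operators $B$ and $C$ instead of $A$ and $D$. The highest vector is then not an eigenvector, and the nesting of [Re22] cannot start.

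For diagonal twists the form of the spectrum is known in all untwisted types, by the work of Frenkel and Hernandez [FH15] and of Feigin, Jimbo, Miwa and Mukhin [FJMM17]. Non-diagonal twists of rational chains can be treated by a change of basis, see Martins [Ma05], but trigonometric $R$-matrices lack the required symmetry. For the antiperiodic XXZ chain, Batchelor, Baxter, O'Rourke and Yung [BBOY95] found a homogeneous TQ-relation whose $Q$-function has a doubled period, and Niccoli and Terras [NT15] proved its completeness. In type $A$ of higher rank, Hao et al. [H+16] obtained inhomogeneous TQ-relations, and Maillet and Niccoli [MN18, MN19] developed a separation of variables. We know of no solution of the non-diagonally twisted trigonometric chains of the remaining types.

Here we determine the form of all their eigenvalues. Theorem 3.1 holds for every $q$ that is not a root of unity, for all twist parameters and for all inhomogeneities, so it includes the homogeneous chain. Theorem 3.4 gives a complete set of eigenvectors for generic parameters, and Theorem 4.1 makes the antiperiodic spinor case explicit.

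The prefundamental modules used in [FH15] are not preserved by these twists. We keep the idea of Hernandez and Jimbo [HJ12] of passing to long Kirillov–Reshetikhin modules, although their transfer matrices now oscillate instead of converging. We show that they asymptotically satisfy a linear recurrence attached to a Levi subalgebra of type $A$, and that they have boundedly many poles. Together these facts force the solutions of the recurrence to be polynomial.

Section 2 constructs the twists and proves these two facts. Section 3 contains the general theorems, and Section 4 specialises them to the spinor transfer matrices.

## 2 Non-diagonal twists

### 2.1 Quantum loop algebras and $q$-characters

Let $\mathfrak g$ be a simple Lie algebra not of type $A$; we admit $D_3$. Its nodes $i\in I$ are numbered as in Bourbaki, with simple roots $\alpha_i$ and fundamental weights $\omega_i$. Put $B_{ij}=(\alpha_i,\alpha_j)=d_iC_{ij}$, where $C$ is the Cartan matrix and the $d_i$ are coprime positive integers. Let $\mathbf H\subset\mathbf G$ be the maximal torus of the simply connected group. Fix $q=e^\hbar$, not a root of unity, and put $q_i=q^{d_i}$.

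Let $U$ be the quantum loop algebra in the conventions of [FM01, FH15], with Drinfeld generators $x^\pm_{i,k}$, $h_{i,r}$, $k_i^{\pm1}$ and universal $R$-matrix $\mathcal R$. By [Da98],

$$\Delta(x^+_{i,k})\equiv x^+_{i,k}\otimes1,\qquad \Delta(h_{i,r})\equiv h_{i,r}\otimes1+1\otimes h_{i,r}\tag{2.1}$$

modulo terms whose second tensorand has strictly positive weight.

We write $Y_{i,s}$ and $A_{i,s}$, $s\in\mathbb Z$, for the usual monomials $Y_{i,q^s}$ and $A_{i,q^s}$, and set $\mathcal Y=\mathbb Z[Y_{i,s}^{\pm1}]$. Let $L(M)$ be the simple module with highest monomial $M\in\mathcal Y$, let $V_i=L(Y_{i,0})$, and let $W(z)$ be the spectral shift of $W$. For a fixed node $i$, the Kirillov–Reshetikhin modules are

$$W_{k,s}=L(M_{k,s}),\qquad M_{k,s}=Y_{i,s}Y_{i,s+2d_i}\cdots Y_{i,s+2(k-1)d_i}.$$

We use the following known facts.

- **(Q1)** [FR99, FM01] The $q$-character $\chi_q$ is an injective ring homomorphism. The classes of the $L(M)$ span the polynomial ring in the classes of the $V_i(q^s)$. Every monomial of $L(M)$ is $M$ times a product of $A_{l,s}^{-1}$. The non-highest monomials of $V_i$ involve only $Y_{l,s}$ with $s>0$.
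- **(Q2)** [FM01] For every $i$, all $q$-characters lie in the ring $\mathcal K_i$ generated by the $Y_{l,s}^{\pm1}$ with $l\ne i$ and the $Y_{i,s}(1+A_{i,s+d_i}^{-1})$.
- **(Q3)** [He06, §§4–5] Every non-highest monomial of $W_{k,0}$ is $M_{k,0}A_{i,(2k-1)d_i}^{-1}$ times a product of $A_{l,s}^{-1}$. The normalised $q$-characters $\chi_q(W_{k+1,s})/M_{k+1,s}$ and $\chi_q(W_{k,s+2d_i})/M_{k,s+2d_i}$ differ only in monomials with more than $k$ factors $A_{i,\bullet}^{-1}$.
- **(Q4)** [Ch02] Any collection of fundamental modules can be ordered so that their tensor product is generated by its highest vector.

In a product of $A_{l,s}^{-1}$, the variables with the largest second index are among the $Y_{l,s+d_l}$ and have negative exponents. This property is called *right-negativity*.

### 2.2 Twist matrices

Let $\varpi$ be zero or a minuscule coweight, let $h$ be its order modulo the coroot lattice, and put $\zeta=e^{2\pi\mathrm i/h}$. In the extended affine braid group $T_\varpi=\sigma T_v$, where $v$ lies in the finite Weyl group and $\sigma$ is an automorphism of the affine diagram, of order $h$. It permutes the Chevalley generators of $U$ and preserves $\Delta$ and $\mathcal R$. The case $\varpi=0$ gives the diagonal twists.

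If $\varpi=\omega_a^\vee$, then $T_\varpi(x^\pm_{a,k})=e^{\iota}x^\pm_{a,k\mp1}$ for some $\iota\in\{0,\pi\mathrm i\}$, and $T_\varpi$ fixes the other Drinfeld generators [Be94]. Define a character of the group of monomials by

$$\gamma(Y_{i,s})=\exp\big((s\hbar+\iota)\langle\omega_i,\varpi\rangle\big),\qquad\text{so that}\qquad \gamma(A_{i,s})=(e^\iota q^s)^{\delta_{ia}}.$$

The element $T_v$ acts on modules by Lusztig's operators. These preserve submodules and are multiplicative on tensor products of highest vectors.

**Lemma 2.1.** *On $W=L(M)$, with highest vector $w$, there is a unique operator $G_W$ such that*

$$G_W\,x\,G_W^{-1}=\sigma(x)\quad(x\in U),\qquad G_W^{-1}w=\gamma(M)\,T_vw .$$

*If a tensor product of fundamental modules is generated by its highest vector, then the tensor product of their operators $G$ preserves all submodules and induces $G_W$ on each composition factor $W$.*

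*Proof.* For $\varpi=0$ take $G_W=1$. Otherwise we express $T_\varpi$ through the Drinfeld–Cartan generators; compare [GTL25] for the coroot lattice. Let $W'$ be simple, or a tensor product as in the statement.

The quantum Cartan matrix is invertible, so for $r\ge1$ there is a linear combination $\tilde h_r$ of the $h_{l,r}$ with $[\tilde h_r,x^\pm_{i,k}]=\mp\delta_{ia}x^\pm_{i,k+r}$. Multiplying a monomial by $A_{i,s}^{-1}$ increases the corresponding eigenvalue of $\tilde h_r$ by $\delta_{ia}q^{rs}$.

On $W'$ the sequences $k\mapsto x^\pm_{a,k}$ satisfy a linear recurrence, whose characteristic polynomial $\mathsf p$ has $\mathsf p(0)\neq0$. Enlarge $\mathsf p$ so that it vanishes at every $q^s$ for which $A_{a,s}^{-1}$ occurs in $\chi_q(W')$. By interpolation choose a polynomial $\varphi(x)=\sum_{r\ge1}\varphi_rx^r$ with $e^{\varphi(x)}\equiv e^\iota x \pmod{\mathsf p}$.

Then $\Theta=\exp\sum_r\varphi_r\tilde h_r$ implements $T_\varpi$ and preserves all submodules. After rescaling, its eigenvalue on the generalised eigenspace of each monomial $M'$ is $\gamma(M')^{-1}$. Hence $\Theta T_v^{-1}$ has the two defining properties, on $W'$ and on each composition factor.

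On a module generated by its highest vector these properties determine the operator. This proves uniqueness. The tensor product of the operators $G$ also has both properties, so it equals $\Theta T_v^{-1}$. ∎

For $\kappa\in\mathbf H$ we define the *twist matrix*

$$\mathcal E_W(y)=\kappa\,y^{-h\varpi}\,G_W .$$

By the proof above, $y^{-h\varpi}G_W$ implements $\sigma$ on $W(y^h)$, and $G_{W(q^s)}=q^{-s\varpi}G_W$.

Put $c_i=\exp(2\pi\mathrm i\langle\omega_i,\varpi\rangle)$ and $J=\{i\in I:c_i\ne1\}$. The cases with $\varpi\neq0$ are as follows.

| $\mathfrak g$ | $\varpi$ | $h$ | $J$ |
|---|---|---|---|
| $B_n$ | $\omega_1^\vee$ | 2 | $n$ |
| $C_n$ | $\omega_n^\vee$ | 2 | odd nodes |
| $D_n$ | $\omega_1^\vee$ | 2 | $n-1,\ n$ |
| $D_n$, $n$ even | $\omega_{n-1}^\vee,\ \omega_n^\vee$ | 2 | odd nodes $\le n-3$, one spinor node |
| $D_n$, $n$ odd | $\omega_{n-1}^\vee,\ \omega_n^\vee$ | 4 | odd nodes $\le n-2$, both spinor nodes |
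| $E_6$ | $\omega_1^\vee,\ \omega_6^\vee$ | 3 | $1,3,5,6$ |
| $E_7$ | $\omega_7^\vee$ | 2 | $2,5,7$ |

Each $i\in J$ lies in a component of $J$ of type $A_{r_i-1}$ with $r_i\le4$. Every node of $J$ is an *end node* of its component, except the node $n-2$ when $h=4$.

**Lemma 2.2.** *There is an element $u$ of the Weyl group such that $v$ fixes $u\omega_j$ for all $j\notin J$.*

*Proof.* Modulo the coroot lattice, $\varpi$ lies in the real span of the coroots of $J$. Hence the coset of $\sigma$ modulo the affine Weyl group contains an element of the extended affine Weyl group of $J$ that preserves the fundamental alcove of $J$. This element fixes pointwise the affine space through the barycentre of that alcove with directions $\omega_j$, $j\notin J$. A generic point of this space lies on no wall. The element therefore stabilises an alcove of $\mathfrak g$ and is conjugate to $\sigma$. Now take linear parts. ∎

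For $j\notin J$ the operator $\kappa G_{V_j}$ thus acts on the one-dimensional weight space of weight $u\omega_j$ by a scalar $g_j$. Choose $\varepsilon\in\mathbf H$ with

$$\varepsilon^{\omega_j}=g_j\quad(j\notin J),\qquad \varepsilon^{\alpha_i}=e^{2\pi\mathrm i/r_i}\quad(i\in J).\tag{2.2}$$

### 2.3 Quantum spaces and transfer matrices

The quantum space is

$$\mathcal L=V_{i(1)}(\rho_1)\otimes\cdots\otimes V_{i(\ell)}(\rho_\ell),\qquad\rho_b\in\mathbb C^\times ,$$

with highest weight $\lambda$. We use the notation

$$P_i(y)=\prod_{b:\,i(b)=i}(1-y^h/\rho_b),\qquad F^{[s]}(y)=F(q^{s/h}y).$$

Let $W=L(M)$. On $W(y^h)\otimes\mathcal L$ the element $\mathcal R$ is a scalar series $f(M)$ times the product of the rational $R$-matrices normalised on highest vectors. By [FM01, §2], $f$ extends multiplicatively to all monomials, commutes with shifts, and satisfies

$$f(M)\big|_{y=0}=q^{-(\operatorname{wt}M,\lambda)},\qquad f(A_{i,0}^{-1})=q^{(\alpha_i,\lambda)}\,P_i^{[-d_i]}/P_i^{[d_i]}.\tag{2.3}$$

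The *transfer matrices* are

$$\hat\tau_W(y)=\operatorname{tr}_W\big(\mathcal E_W(y)\,\mathcal R_{W(y^h),\mathcal L}\big),\qquad \tau_W(y)=\hat\tau_W(y)/f(M).$$

For $\varpi=0$, a spinor module $W$ and vector or spinor sites, the $\tau_W$ are the transfer matrices of [Re22], up to conventions.

**Lemma 2.3.**

*(a) All $\hat\tau_W(y)$ commute. The map $[W]\mapsto\hat\tau_W$ is a ring homomorphism, and $\hat\tau_{W(q^s)}=\hat\tau_W^{[s]}$.*

*(b) $\hat\tau_{V_i}(\zeta y)=c_i^{-1}\hat\tau_{V_i}(y)$.*

*(c) The rational function $\tau_W$ is regular at $0$ and $\infty$. If $W$ has highest weight $\nu$, then on vectors of weight $\mu$*

$$\tau_W(0)=q^{(\nu,\lambda)}\operatorname{tr}_W(\kappa G_Wq^{-\mu}),\qquad \tau_W(\infty)=q^{-(\nu,\lambda)}\operatorname{tr}_W(\kappa G_Wq^{\mu}),$$

*where $q^\mu$ acts on the weight $\nu'$ by $q^{(\mu,\nu')}$.*

*Proof.* The operator $\mathcal E_W(y)\otimes\mathcal E_{W'}(y')$ commutes with $\mathcal R$, so commutativity follows from the Yang–Baxter equation. By (Q4), Lemma 2.1 and $(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23}$, a product of fundamental transfer matrices is the sum of the $\hat\tau_W$ over the composition factors of the corresponding tensor product. With (Q1) this gives (a). Part (b) follows from the factor $y^{-h\varpi}$.

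For (c), conjugate $W(y^h)$ by the element of $\mathbf H$ that passes to the principal gradation. The conjugate of $y^{-h\varpi}G_W$ and the operator $G_W$ both implement $\sigma$ on the resulting simple module. They have equal determinants and agree at $y=1$, so they are equal. In this gradation $\mathcal R$ is a series in a positive power of $y$, with constant term $q^{-\mu}$. This gives the value at $0$. The normalised $R$-matrices are also the normalisations of $\mathcal R_{21}^{-1}$, which gives the value at $\infty$. ∎

For a weight $\mu$ of $\mathcal L$ define $\beta=\sum_im_i\alpha_i$ by

$$(\omega_j,\lambda-\beta)=(u\omega_j,\mu)\quad(j\notin J),\qquad(\alpha_i,\lambda-\beta)=0\quad(i\in J).\tag{2.4}$$

Let $\mathcal L[\beta]$ be the sum of the weight spaces with a given $\beta$. By Lemma 2.2 it is preserved by the transfer matrices. The $m_j$ with $j\notin J$ are the surviving magnon numbers, and they determine the remaining $m_i\in\mathbb Q$.

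**Lemma 2.4.** *Fix $i$ and put $p=q^{2d_i/h}$. There is a polynomial $\delta$ with $\delta(0)=1$ such that, for every $k$, $\delta(p^ky)\,\tau_{W_{k,0}}(y)$ is a polynomial of degree at most $\deg\delta$. Each root of $\delta$ has $y^h\in q^{\mathbb Z}\rho_b$ for some $b$.*

*Proof.* By Lemma 2.3(c) it suffices to bound the poles of the normalised intertwiner $W_{k,0}(z)\otimes V\to V\otimes W_{k,0}(z)$ for one site $V$, with inhomogeneity $\rho$.

At a pole $z_0$, the leading Laurent coefficient is a non-zero homomorphism vanishing on the top weight space. Its image contains a joint eigenvector of the $h_{l,r}$ that has lower weight and is killed by all $x^+_{l,r}$. The monomial of this vector is dominant.

Take its component of minimal weight in the second tensorand. By (2.1) this component is killed by all $x^+_{l,r}\otimes1$, so its first tensorand is the highest vector of $V$. By (2.1) again, the dominant monomial is the highest monomial of $V$ times a non-highest monomial of $W_{k,0}(z_0)$.

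The module $W_{k,0}$ is a subquotient of $\bigotimes_{0\le b<k}V_i(q^{2bd_i})$. Together with (Q3) and right-negativity, this shows that each of its non-highest monomials contains some $Y_{l,s}^{-1}$ with $0\le s-2kd_i\le K$, where $K$ is independent of $k$. Dominance forces $z_0q^s=\rho$.

By the same subquotient property, the order of the pole is at most the total number $K'$ of poles, with multiplicity, of the $R$-matrix of $V_i$ and $V$. Thus we may take $\delta(y)=\prod_b\prod_{s=0}^K(1-q^sy^h/\rho_b)^{K'}$, with $K'$ maximised over the sites. ∎

### 2.4 Fusion relations

Choose a cocharacter $\xi$ of $\mathbf H$ with $\langle\alpha_i,\xi\rangle=0$ for $i\in J$ and $\langle\alpha_j,\xi\rangle>0$ for $j\notin J$. The *degree* of a monomial $M$ is $\langle\operatorname{wt}M,\xi\rangle$. The ring $\mathcal K_J=\bigcap_{i\in J}\mathcal K_i\subset\mathcal Y$ is graded and contains all $q$-characters. In any of its elements, a monomial of maximal weight is $J$-dominant, that is, free of $Y_{i,s}^{-1}$ with $i\in J$.

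Let $i$ be an end node, and list its component as $i=i_1,\dots,i_{r-1}$. We also allow $i\notin J$, with $r=1$. Put $d=d_i$ and

$$Z_1=Y_{i,0},\qquad Z_{b+1}=Z_b\,A_{i_b,bd}^{-1}.$$

With a symbol $\partial$ obeying $\partial\,Y_{l,s}=Y_{l,s+2d}\,\partial$, form the usual type $A$ difference operator (cf. [KLWZ97])

$$\mathcal D=(1-Z_r\partial)\cdots(1-Z_1\partial)=\sum_{b=0}^r(-1)^bE_b\,\partial^b .$$

The coefficients of $(1-Z_{b+1}\partial)(1-Z_b\partial)$ lie in $\mathcal K_{i_b}$, and the other factors do not involve $Y_{i_b,\bullet}$. Hence $E_b\in\mathcal K_J$. Up to monomials in the $Y_{j,s}$ with $j\notin J$, we have $E_r=1$, and for $0<b<r$ the highest term of $E_b$ is $Y_{i_b,(b-1)d}$.

Dividing by these monomials and shifting, we obtain for each $l\in J$ elements $X_{l,s}\in\mathcal K_J$ with highest term $Y_{l,s}$. Put $X_{j,s}=Y_{j,s}$ for $j\notin J$. Successively subtracting products of these elements, starting from a monomial of maximal weight, shows that

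$$\mathcal K_J=\mathbb Z[X_{l,s},\,X_{j,s}^{\pm1}:\ l\in J,\ j\notin J],$$

with algebraically independent generators. Since the fundamental weights of type $A$ are minuscule, for every $l\in I$ we have

$$\chi_q(V_l)=X_{l,0}+\text{terms of lower degree}.\tag{2.5}$$

**Lemma 2.5.** *Let $i$ be an end node of $J$ or a node outside $J$.*

*(a) The top-degree part of $\chi_q(W_{k,0})$ is the coefficient of $\partial^k$ in $\mathcal D^{-1}$.*

*(b) There are numbers $N_k\to\infty$ such that every monomial of*

$$\sum_{b=0}^r(-1)^bE_b\,\chi_q(W_{k-b,2bd})\tag{2.6}$$

*has degree at most $k\langle\omega_i,\xi\rangle-N_k$.*

*Proof.* (a) Both expressions lie in $\mathcal K_J$. In each of them, every monomial other than $M_{k,0}$ is $M_{k,0}$ times a product of $A^{-1}_{l,s}$, $l\in J$, that includes $A_{i,(2k-1)d}^{-1}$. By right-negativity their difference has no $J$-dominant monomial, so it vanishes.

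(b) Since $\mathcal D$ has the right factor $1-Y_{i,0}\partial$, we have $\sum_b(-1)^bE_bM_{k-b,2bd}=0$. Use (Q3) to compare all the normalised $q$-characters in (2.6) with that of $W_{k-r,2rd}$. It follows that every weight in (2.6) is $k\omega_i-\sum_ln_l\alpha_l$ with $n_l\ge0$ and $n_i>k-r$. This settles the case $i\notin J$.

Let $i\in J$. Each non-zero homogeneous component of (2.6) lies in $\mathcal K_J$, so it contains a $J$-dominant monomial. Pair the weight of that monomial with $\sum_b(1-b/r)\alpha_{i_b}^\vee$. This gives

$$0\le k\,(1-1/r)-n_i+K\sum_{j\notin J}n_j$$

for a constant $K>0$. Hence $\sum_{j\notin J}n_j>(k/r-r)/K$, which tends to infinity with $k$. ∎

## 3 Bethe ansatz for non-diagonally twisted spin chains

### 3.1 Eigenvalues and Bethe equations

Given $\beta=\sum_im_i\alpha_i$ and non-zero polynomials $Q_i(y)$, put

$$\mathsf y_i=\varepsilon^{\omega_i}q_i^{m_i}\,\frac{Q_i^{[-d_i]}}{Q_i^{[d_i]}},\qquad
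\mathsf a_i=\varepsilon^{-\alpha_i}q^{(\alpha_i,\lambda-\beta)}\,\frac{P_i^{[-d_i]}}{P_i^{[d_i]}}\prod_{l\in I}\frac{Q_l^{[B_{il}]}}{Q_l^{[-B_{il}]}}.\tag{3.1}$$

Let $i$ be an end node of $J$. The weights of the $E_b$ show that $c_i^b=c_{i_b}\ne1$ for $0<b<r_i$, and that $c_i^{r_i}=1$. We may therefore choose $s$ with $c_i^s=\varepsilon^{-\alpha_i}$, and we put $\zeta_i=\zeta^s$. When $h=2$ we simply have $\zeta_i=\varepsilon^{\alpha_i}=-1$.

**Theorem 3.1.** *Let $\kappa$ and $\rho_1,\dots,\rho_\ell$ be arbitrary, and let $\Lambda_W(y)$ be the eigenvalues of the $\tau_W(y)$ on a joint eigenvector in $\mathcal L[\beta]$. There exist non-zero polynomials $Q_i(y)$ with $\deg Q_i\le hm_i$ and the following properties.*

*(i) For every $W=L(M)$, write $\chi_q(W)$ as $M$ times a polynomial in the $A_{i,s}^{-1}$. Then $\Lambda_W$ is obtained by the substitution*

$$Y_{i,s}\mapsto\mathsf y_i^{[s]}\ \text{ in }M,\qquad A_{i,s}^{-1}\mapsto\mathsf a_i^{[s]}.\tag{3.2}$$

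*(ii) For $j\notin J$, $Q_j$ is a polynomial in $y^h$.*

*(iii) For every end node $i$ of $J$, up to a non-zero constant factor,*

$$Q_i^{[d_i]}(y)\,Q_i^{[-d_i]}(\zeta_iy)-\varepsilon^{\alpha_i}Q_i^{[-d_i]}(y)\,Q_i^{[d_i]}(\zeta_iy)\;\propto\;P_i\prod_{l\ne i}\prod_{b=1}^{-C_{il}}Q_l^{[(2b-1+C_{il})d_i]}.\tag{3.3}$$

*For generic $\kappa$ and $\rho_b$ one can take $Q_i(0)=1$ and $\deg Q_i=hm_i$.*

The eigenvalues have poles only where $y^h\in q^{\mathbb Z}\rho_b$, so all other poles of (3.2) cancel. For a non-resonant root this gives the Bethe equation in explicit form.

**Corollary 3.2.** *Let $y_0\ne0$ be a root of $Q_i$ which is the only zero of $\prod_lP_lQ_l$ in $q^{\mathbb Z/h}y_0$, counted with multiplicity. Then*

$$\prod_{l\in I}\frac{Q_l(q^{B_{il}/h}y_0)}{Q_l(q^{-B_{il}/h}y_0)}=-\varepsilon^{\alpha_i}q^{-(\alpha_i,\lambda-\beta)}\,\frac{P_i(q^{d_i/h}y_0)}{P_i(q^{-d_i/h}y_0)}.\tag{3.4}$$

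*Proof of Theorem 3.1.* Until Step 6 we take the $\rho_b$ distinct and replace $\kappa$ by $\kappa t^{-u\xi}$, where $t$ is an indeterminate. Accordingly $\varepsilon$ in (3.1) is replaced by $\varepsilon t^{-\xi}$. A joint eigenvalue is then defined over some field $\mathbb K=\mathbb C((t^{1/e}))$. Put $\mathbb O=\mathbb C[[t^{1/e}]]$ and fix a weight $\mu$ occurring in the eigenvector.

By Lemma 2.3, the eigenvalues of the $\hat\tau_W$ define a ring homomorphism $\hat\Lambda$ from $q$-characters to $\mathbb K[[y]]$ that commutes with shifts. If $W$ has highest weight $\nu$, the coefficients of $t^{\langle\nu,\xi\rangle}\hat\tau_W$ are polynomial in $t$. Hence $t^{\langle\nu,\xi\rangle}\hat\Lambda(W)\in\mathbb O[[y]]$.

*Step 1: extension of $\hat\Lambda$ to $\mathcal K_J$.* For $j\notin J$, the only weight of $V_j$ maximising $\langle\,\cdot\,,u\xi\rangle$ is $u\omega_j$. By Lemma 2.3(c) and (2.4), the value of $t^{\langle\omega_j,\xi\rangle}\hat\Lambda(V_j)$ at $y=t=0$ is

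$$x_j^0=g_j\,q^{-(\omega_j,\lambda-\beta)}\neq0.$$

We look for an extension of the form $\hat\Lambda(X_{l,s})=t^{-\langle\omega_l,\xi\rangle}\mathsf x_l^{[s]}$. By (2.5) the required equations are

$$\mathsf x_l=t^{\langle\omega_l,\xi\rangle}\hat\Lambda(V_l)+t\,\mathsf F_l(\mathsf x),$$

where $\mathsf F_l$ is polynomial in $t$, in the shifts of the $\mathsf x$'s, and in the shifts of the $\mathsf x_j^{-1}$ with $j\notin J$. Iteration converges $t$-adically. It gives the unique solution in $\mathbb O[[y]]$ with these $\mathsf x_j$ invertible. Uniqueness and Lemma 2.3(b) imply

$$\mathsf x_l(\zeta y)=c_l^{-1}\,\mathsf x_l(y).\tag{3.5}$$

The extension maps elements of degree $n$ into $t^{-n}\mathbb O[[y]]$.

*Step 2: polynomiality.* Let $i$ be an end node of $J$ or a node outside $J$, and let $p=q^{2d_i/h}$. Put

$$\mathsf e_b=t^{b\langle\omega_i,\xi\rangle}\hat\Lambda(E_b),\qquad \mathsf f_k=t^{k\langle\omega_i,\xi\rangle}\hat\Lambda(W_{k,0}).$$

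By Lemma 2.5(b), for each $N$ and all large $k$,

$$\sum_{b=0}^r(-1)^b\,\mathsf e_b(y)\,\mathsf f_{k-b}(p^by)\equiv0\pmod{t^N}.\tag{3.6}$$

By (3.5), $\mathsf e_b(\zeta y)=c_i^{-b}\mathsf e_b(y)$. Hence $\mathsf e_b(0)=0$ for $0<b<r$, while $\mathsf e_r(0)$ is a unit.

Let $x_1,\dots,x_r\in\mathbb O^\times$ be the roots of $x^r+(-1)^r\mathsf e_r(0)$. For each $a$ there is a unique $\phi_a\in1+y\,\mathbb O[[y]]$ with

$$\sum_{b=0}^r(-1)^b\,\mathsf e_b(y)\,x_a^{-b}\,\phi_a(p^by)=0,\tag{3.7}$$

because its $m$-th coefficient is determined recursively with the multiplier $1-p^{rm}\ne0$.

We claim that there are $\eta_a\in\mathbb O[[y]]$ such that, for each $N$ and all large $k$,

$$\mathsf f_k(y)\equiv\sum_{a=1}^rx_a^k\,\phi_a(y)\,\eta_a(p^ky)\pmod{t^N}.\tag{3.8}$$

The right-hand side solves (3.6) for any $\eta_a$. After the substitution $y\to p^{-k}y$, the congruences for $r$ consecutive values of $k$ form a linear system for the $\eta_a$. At $y=0$ its matrix is an invertible Vandermonde matrix. So the system has a unique solution modulo $t^N$, and (3.6) propagates (3.8) to all larger $k$. By uniqueness the solutions for different $N$ are compatible, which proves the claim.

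By Lemma 2.5(a), $\mathsf f_k=\frac1r\sum_ax_a^k$ at $y=t=0$. Therefore every $\eta_a(0)$ is a unit.

Write $f(Y_{i,0})=q^{-(\omega_i,\lambda)}\psi(y)/\psi(py)$ with $\psi\in1+y^h\mathbb C[[y^h]]$. Then $f(M_{k,0})$ is proportional to $\psi(y)/\psi(p^ky)$. With $\delta$ from Lemma 2.4, expand

$$\phi_a/\psi=\sum_l\phi_{a,l}\,y^l,\qquad \delta\,\psi\,\eta_a=\sum_l\eta_{a,l}\,y^l .$$

For $m>\deg\delta$ and all large $k$, Lemma 2.4 and (3.8) give

$$\sum_{a=1}^r\sum_{l=0}^m(x_ap^l)^k\,\phi_{a,m-l}\,\eta_{a,l}\equiv0\pmod{t^N}.$$

The $x_a$ differ by roots of unity, and $p$ is not a root of unity. Hence the numbers $x_ap^l$ are non-zero and pairwise distinct at $t=0$, and each summand vanishes modulo $t^N$. Taking $l=0$ and letting $N$ grow, we find $\phi_{a,m}=0$. Thus *every $\phi_a/\psi$ is a polynomial*.

*Step 3: constant terms.* We show that $\mathsf x_j(0)=x_j^0$ exactly, for $j\notin J$. Apply Step 2 with $i=j$, so that $r=1$ and $x_1=\mathsf x_j(0)$.

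By Lemma 2.3(c), the coefficient of $t^n$ in $\mathsf f_k(0)/(x_j^0)^k$ is the trace of

$$G'=(x_j^0)^{-k}\,\kappa\, G_{W_{k,0}}\,q^{-\mu}$$

on the sum of the weight spaces of weights $u(k\omega_j-\nu)$ with $\langle\nu,\xi\rangle=n$. By (Q3) and Weyl symmetry, these $\nu$ and their multiplicities do not depend on $k$ once $k$ is large.

The operator $G'$ fixes the vector of weight $ku\omega_j$. Since $\sigma^h=1$, the operator $G'^{\,h}$ acts on the weight $u(k\omega_j-\nu)$ by $\theta^{-\nu}$, for some $\theta\in\mathbf H$ independent of $k$. Each coefficient of $\mathsf f_k(0)/(x_j^0)^k$ is therefore bounded in $k$.

Suppose that $\mathsf x_j(0)/x_j^0=1+\alpha t^n+\cdots$ with $\alpha\ne0$. Then (3.8) makes the coefficient of $t^n$ equal to $k\alpha$ plus a constant for large $k$, a contradiction.

*Step 4: the polynomials $Q_i$.* Put $\vartheta=\varepsilon\,t^{-\xi}q^{-(\lambda-\beta)}$. By Step 3, $\hat\Lambda(Y_{j,0})$ has constant term $\vartheta^{\omega_j}$ for $j\notin J$.

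Choose one end node $i$ in each component of $J$. By (2.2) and (2.4), the numbers $t^{\langle\omega_i,\xi\rangle}\vartheta^{\operatorname{wt}Z_a}$ have consecutive ratios $e^{2\pi\mathrm i/r}$ and product $\mathsf e_r(0)$. They are thus the roots $x_a$, which we order accordingly.

By (3.7), the operator $\sum_b(-1)^b\mathsf e_b\partial^b$ is divisible on the right by $1-\mathsf z_1\partial$, where $\mathsf z_1=x_1\phi_1(y)/\phi_1(py)$. No ratio $x_a/x_b$ is a non-zero power of $p$, so the same argument applies to the quotient. Repeating it gives

$$\sum_b(-1)^b\mathsf e_b\,\partial^b=(1-\mathsf z_r\partial)\cdots(1-\mathsf z_1\partial),\qquad\mathsf z_a(0)=x_a .$$

The shifts of $Z_1,\dots,Z_{r-1}$, over all components, together with the $Y_{j,s}$, $j\notin J$, freely generate the group of monomials. Hence $Z_a\mapsto t^{-\langle\omega_i,\xi\rangle}\mathsf z_a$ extends $\hat\Lambda$ from $\mathcal K_J$ to $\mathcal Y$, and each $\hat\Lambda(Y_{l,0})$ has constant term $\vartheta^{\omega_l}$.

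There are now unique series $Q_l\in1+y\,\mathbb O[[y]]$ with $\hat\Lambda(Y_{l,0})=f(Y_{l,0})\,\mathsf y_l$. Property (i) follows from (2.3), and (3.5) shows that $Q_j$ is a series in $y^h$ for $j\notin J$.

Let $i$ be any end node, or a node outside $J$. Apply $\hat\Lambda$ to the factorisation of its operator $\mathcal D$, and label the $\mathsf z_a$ and $x_a$ accordingly. The right-most factor shows that $\psi\,Q_i^{[-d_i]}=\phi_1$. So $Q_i$ is a polynomial by Step 2.

If $i\in J$, the right factor $(1-\mathsf z_2\partial)(1-\mathsf z_1\partial)$ has a series solution with exponent $x_2$, and by uniqueness it is $\phi_2$. Written out, this says

$$\mathsf z_2(y)\,\mathsf z_1(py)=x_1x_2\,\frac{\mathsf w(y)}{\mathsf w(py)},\qquad
\mathsf w(y)=\phi_1(py)\phi_2(y)-\frac{x_1}{x_2}\,\phi_1(y)\phi_2(py).$$

Replacing $y$ by $\zeta_iy$ in (3.7) gives $\phi_2(y)=\phi_1(\zeta_iy)$. Hence $\mathsf w$ is $\psi(y)\psi(py)$ times the left-hand side of (3.3).

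On the other hand, $\mathsf z_2(y)\mathsf z_1(py)$ is proportional to $\hat\Lambda(Y_{i,0}Y_{i,2d_i}A_{i,d_i}^{-1})$. Substituting (3.1), we find that the two sides of (3.3) have the same ratio $F(y)/F(py)$. They are therefore proportional.

It remains to treat the node $n-2$ when $h=4$. By (3.3) at the two spinor nodes, both $P_{n-1}Q_{n-2}$ and $P_nQ_{n-2}$ are polynomials. Since the $\rho_b$ are distinct, $P_{n-1}$ and $P_n$ are coprime, and so $Q_{n-2}$ is a polynomial.

*Step 5: degrees.* Put $m_l'=\deg Q_l/h$ and $\beta'=\sum_lm'_l\alpha_l$.

Let $j\notin J$. The value of $t^{\langle\omega_j,\xi\rangle}\Lambda_{V_j}(\infty)$ at $t=0$ is $g_jq_j^{-m_j}$ by Lemma 2.3(c), and it is $g_jq_j^{m_j-2m_j'}$ by (3.2). Hence $m_j'=m_j$.

Let $i\in J$. The rational function $\hat\Lambda(X_{i,0})/f(Y_{i,0})$ is finite at $\infty$, so by (3.5) it vanishes there. Thus the elementary symmetric functions of degrees $1,\dots,r-1$ vanish on the $r$ numbers

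$$1,\quad \mathsf a_{i_1}(\infty),\quad \mathsf a_{i_1}(\infty)\,\mathsf a_{i_2}(\infty),\quad\dots$$

It follows that $\mathsf a_i(\infty)$ is a root of unity. So is $\mathsf a_i(0)=\varepsilon^{-\alpha_i}$. Their ratio is $q^{-2(\alpha_i,\lambda-\beta')}$, so $(\alpha_i,\lambda-\beta')=0$. Comparing with (2.4), we get $\beta'=\beta$.

*Step 6: specialisation.* After clearing their fixed denominators, the coefficients of the $\tau_{V_i}$ are commuting matrices that depend regularly on the parameters $(\kappa,\varepsilon,\rho)$. Their joint eigenvalues on $\mathcal L[\beta]$ form a variety $\Sigma$, finite over the parameter space. It is the support of a module which is free over that space, so it has no component lying over a nowhere dense closed set. The same holds after restricting to a curve $t\mapsto\kappa t^{-u\xi}$.

With denominators cleared, (3.2) for the $V_i$, property (ii) and the linear dependence of the two sides of (3.3) are equations homogeneous in each $Q_i$. Non-zero polynomials of degree at most $hm_i$, up to scalars, form a projective space. The set of points of $\Sigma$ at which these equations have a solution is therefore closed.

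By Steps 1–5 this set contains the generic points over each such curve with distinct $\rho_b$. Hence it is all of $\Sigma$. The same generic points give the last assertion of the theorem.

Property (i) for arbitrary $W$ follows from Lemma 2.3(a). Finally, the left-hand side of (3.3) is never zero, because its lowest coefficient is a non-zero multiple of $1-\varepsilon^{\alpha_i}$. ∎

*Proof of Corollary 3.2.* By (Q1) and (Q2), $\chi_q(V_i)-Y_{i,0}(1+A_{i,d_i}^{-1})$ is a polynomial in the $Y_{l,s}^{\pm1}$ with $l\neq i$ and the $Y_{i,s}(1+A_{i,s+d_i}^{-1})$ with $s>0$. Under (3.2), the only shift of $Q_i$ in the denominator of the latter generator is $Q_i^{[s+d_i]}$. So the image of this polynomial is regular at $q^{-d_i/h}y_0$. By Lemma 2.4, $\Lambda_{V_i}$ is regular there too. Hence so is $\mathsf y_i(1+\mathsf a_i^{[d_i]})$, which means that $\mathsf a_i(y_0)=-1$. ∎

*Remark 3.3.* The transfer matrices preserve submodules of $\mathcal L$. Every simple finite-dimensional module of type 1 is a subquotient of some $\mathcal L$ with the same Drinfeld polynomials. The existence of the $Q_i$ with properties (i)–(iii) therefore holds for chains with arbitrary simple sites.

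### 3.2 Eigenvectors

Following Maillet and Niccoli [MN18], we generate a basis by acting with conserved charges on a covector. Choose $y_b$ with $y_b^h=\rho_b$, and numbers $n_i\in\mathbb C$. For each site put

$$H_b=\sum_{y'\in q^{\mathbb Z/h}y_b}\ \operatorname*{Res}_{y=y'}\ \sum_{i\in I}n_i\,\tau_{V_i}(y)\,\frac{dy}y .$$

Let $\theta_b(Q)$ be the same finite sum of residues with $\tau_{V_i}$ replaced by the expression (3.2). Given a covector $\langle\Omega|$, set

$$\langle\boldsymbol k|=\langle\Omega|\,H_1^{k_1}\cdots H_\ell^{k_\ell},\qquad0\le k_b<\dim V_{i(b)} .$$

**Theorem 3.4.** *Suppose that all sites have one-dimensional weight spaces, as vector and spinor sites do. For generic $q$, $\kappa$, $y_b$, $n_i$ and $\langle\Omega|$, the covectors $\langle\boldsymbol k|$ form a basis of $\mathcal L^*$, and the transfer matrices are diagonalisable with simple joint spectrum. Theorem 3.1 thus gives $\dim\mathcal L$ distinct tuples $Q$. The corresponding eigenvectors form a basis of $\mathcal L$ and are given by*

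$$\langle\boldsymbol k|\Phi(Q)\rangle=\prod_{b=1}^\ell\theta_b(Q)^{k_b}.\tag{3.9}$$

*Proof.* Both the basis property and simplicity are Zariski open conditions, so it suffices to establish them for $\hbar$ near $0$. Take the $\rho_b$ distinct.

By [CP01], the highest vector of $V_i$ generates a form of this module that is regular at $q=1$. Its limit is a $\mathfrak g[z^{\pm1}]$-module on which the ideal $(z-1)\mathfrak g[z^{\pm1}]$ acts nilpotently. The operator $G_{V_i}$ preserves this form, by its defining properties.

In the limit, the operator $\Theta$ of Lemma 2.1 preserves the filtration by powers of the ideal. On the graded pieces it is $e^{-\iota\varpi}$ times a unipotent operator commuting with $\mathfrak g$. Hence, for $x\in\mathfrak g$,

$$\operatorname{tr}_{V_i}\big(\mathcal E_{V_i}(y)\,xz^k\big)\big|_{q=1}=\operatorname{tr}_{V_i}\big(g(y)\,x\big),\qquad g(y)=\kappa\,y^{-h\varpi}e^{-\iota\varpi}\,\dot v^{-1}\in\mathbf G,$$

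where $\dot v$ is the limit of $T_v$. Each site is irreducible over $\mathfrak g$, so its limit is an evaluation module.

Let $x_\alpha$ and $x^\alpha$ be dual bases of $\mathfrak g$. To first order in $\hbar$, the part of $\mathcal R$ of loop degree $k\geq1$ is $-2\hbar\sum_\alpha x_\alpha z^k\otimes x^\alpha z^{-k}$ [Dr87]. Let $\chi_i$ be the character of $V_i$, and put $\nabla\chi_i(g)=\sum_\alpha\operatorname{tr}_{V_i}(gx_\alpha)\,x^\alpha$. Up to scalar operators and Laurent polynomials in $y$,

$$\tau_{V_i}(y)=-2\hbar\sum_{b=1}^\ell\frac{y^h}{\rho_b-y^h}\,\big(\nabla\chi_i(g(y))\big)_b+O(\hbar^2),$$

where the subscript indicates the site. The denominator of $\tau_{V_i}$ is a fixed product of factors $1-q^sy^h/\rho_b$, so this expansion is uniform on a small circle around $y_b$. Integrating over the circle gives

$$\lim_{\hbar\to0}\hbar^{-1}H_b=\frac2h\sum_in_i\big(\nabla\chi_i(g(y_b))\big)_b+\text{scalar}.\tag{3.10}$$

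Theorem 3.1 with $\ell=0$ says that $\operatorname{tr}\mathcal E_{V_i}(y)=\chi_i(\varepsilon)$. The $\chi_i$ freely generate the regular class functions on $\mathbf G$. Hence the semisimple part of $g(y_b)$ is conjugate to the limit of $\varepsilon$.

For generic $\kappa$ this element is regular. Indeed, by (2.2) the roots in the span of $J$ take values $e^{\pm2\pi\mathrm i\,s/r}$ with $0<s<r$, and the values of all other roots vary with $\kappa$. So $g(y_b)$ is regular semisimple. By [St65] the gradients $\nabla\chi_i(g(y_b))$ are linearly independent, and they span the Cartan subalgebra centralising $g(y_b)$.

For generic $n_i$, the operator (3.10) therefore acts on the site $b$ alone and has simple spectrum there. The limiting operators have simple joint spectrum. In their eigenbasis, the matrix of the rescaled covectors $\langle\boldsymbol k|$ is a tensor product of Vandermonde matrices times the diagonal matrix of components of $\langle\Omega|$. It is invertible for generic $\langle\Omega|$.

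Finally, an eigenvector $\Phi$ satisfies $\langle\boldsymbol k|\Phi\rangle=\langle\Omega|\Phi\rangle\prod_b\theta_b(Q)^{k_b}$. So $\langle\Omega|\Phi\rangle\ne0$, and normalising it to $1$ gives (3.9). ∎

## 4 Antiperiodic orthogonal spin chains

Let $\mathfrak g$ be of type $B_n$ or $D_n$, and take $\varpi=\omega_1^\vee$, so that $h=2$. In type $B_n$ our algebra is the one denoted $U_{q^2}(\mathfrak{so}_{2n+1})$ in [Re22]. In type $D_n$ we label the two spinor nodes by $\pm$.

The element $v$ reverses the first orthogonal coordinate, and in type $D_n$ also the last one. On a spinor module the twist is thus anti-diagonal in the outermost $2\times2$ block decomposition of [Re22].

The monomials of the spinor $q$-characters [KS95, FR99] can be indexed by strict partitions $\nu=(\nu_1>\nu_2>\cdots>0)$, including the empty one. Substituting them into Theorem 3.1 gives the following statement, in which $b$ runs over the parts of $\nu$ and $\ell_i$ is the number of sites of type $i$.

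**Theorem 4.1.** *Let $\mathsf y_i$ and $\mathsf a_i$ be given by (3.1), with $F^{[s]}(y)=F(q^{s/2}y)$. For all twist parameters and inhomogeneities, every eigenvalue of the antiperiodic spinor transfer matrices has the form*

$$B_n:\qquad\Lambda(y)=\mathsf y_n\sum_{\nu_1\le n}\ \prod_b\ \prod_{c=0}^{\nu_b-1}\mathsf a_{n-c}^{[4b+2c-3]},$$

$$D_n:\qquad\Lambda^\pm(y)=\mathsf y_\pm\sum_{\nu_1\le n-1}\ \prod_b\Big(\mathsf a_{\pm(-1)^{b-1}}^{[2b-1]}\prod_{c=1}^{\nu_b-1}\mathsf a_{n-1-c}^{[2b+c-1]}\Big).$$

*At a non-spinor node, $Q_j$ is an even polynomial of degree at most $2m_j$. At the spinor nodes, $\deg Q_n\le\ell_n+2m_{n-1}$ in type $B_n$ and $\deg Q_\pm\le\ell_\pm+m_{n-2}$ in type $D_n$, and respectively*

$$Q_n(q^{\frac12}y)\,Q_n(-q^{-\frac12}y)+Q_n(q^{-\frac12}y)\,Q_n(-q^{\frac12}y)\propto P_n(y)\,Q_{n-1}(q^{\frac12}y)\,Q_{n-1}(q^{-\frac12}y),$$

$$Q_\pm(q^{\frac12}y)\,Q_\pm(-q^{-\frac12}y)+Q_\pm(q^{-\frac12}y)\,Q_\pm(-q^{\frac12}y)\propto P_\pm(y)\,Q_{n-2}(y).$$

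The twist acts at the outermost level of the nesting of [Re22], but the period doubles only at the innermost level, $\mathfrak{so}_3$ or $\mathfrak{so}_4$.

*Example 4.2.* Take $B_2$ with one vector site at $\rho=1$. The sector $m_1=1$ has dimension three. With $Q_1=1-y^2/w^2$, the quadratic relation has exactly three solutions up to scale:

$$Q_2=1-y^2/w^2,\qquad Q_2=1\pm\sqrt{2(q+q^{-1})}\;y/w+y^2/w^2 .$$

The equation $\mathsf a_1(w)=-1$ reads $g_1=\epsilon\,(q^2-w^2)/(1-q^2w^2)$, with $\epsilon=1$ for the first solution and $\epsilon=-1$ for the other two. Then $\Lambda_{V_1}(1)=\mathsf y_1(1)=\epsilon$. The values $1,-1,-1$ are the eigenvalues of $\tau_{V_1}(1)=\mathcal E_{V_1}(1)$ on this sector.

## 5 Conclusions and Outlook

We have extended the eigenvalue formulas of [Re22], and the Baxter polynomiality of [FH15], from diagonal twists to all twists induced by special automorphisms of the affine diagram outside type $A$. The formulas have no inhomogeneous term and cover every eigenvalue, including those of the homogeneous chain. For generic vector and spinor chains we also obtained a complete eigenbasis.

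Three questions remain open. We have not shown that every non-degenerate solution of (3.3) and (3.4) comes from an eigenvector. The eigenvectors (3.9) are given for generic parameters and in a separated basis; a creation-operator formula in the style of [Re22] would be better suited to the homogeneous limit. Finally, we have not treated diagram automorphisms that permute the fundamental modules, such as those exchanging the two spinor modules of $D_n$.
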